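# On the flux of finite-type $k$-surfaces in three-dimensional hyperbolic space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith showed that each end of a finite-type $k$-surface in $\mathbb{H}^3$ has a canonical axis, and that these axes satisfy a Möbius-invariant identity. He deduced the identity from a Schläfli-type formula, which in turn rests on complete asymptotic expansions of the ends. We prove it directly: its terms are the periods of a closed $1$-form, so it follows from Stokes' theorem. The analysis reduces to one decay estimate, proven with the maximum principle, which also constructs the axes and improves the known rate of convergence. The same $1$-form then gives a short proof of the Schläfli-type formula.

## 1 - Introduction.

**1.1 - Overview.** Fix $0<k<1$. A *finite-type $k$-surface* is a complete immersion $f:S\to\mathbb{H}^3$ of a connected surface whose area is finite and whose shape operator has constant determinant $k$. It has finitely many ends. The $j$'th end winds $m_j$ times around a geodesic as it tends to a point $z_j$ of $\partial_\infty\mathbb{H}^3=\hat{\mathbb{C}}$, its *extremity*. In [12], Smith singled out one geodesic ending at $z_j$ as the axis of this end, and named its other end-point $\zeta_j$ the *Steiner point* (see Section 1.2).

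For distinct $a,b\in\hat{\mathbb{C}}$, let
$$\mathrm{K}[a,b]:=\frac{(z-a)(z-b)}{a-b}\,\partial_z.$$
This is the only holomorphic vector field which vanishes at $a$ and $b$ and has derivative $1$ at $a$. It is therefore Möbius-equivariant, and $\mathrm{K}[\infty,0]=-z\partial_z$. We give a new proof of the main theorem of [12].

**Theorem 1.1.1 (Smith)**

*The winding numbers, extremities and Steiner points of a finite-type $k$-surface with $n$ ends satisfy*
$$\sum_{j=1}^n m_j\mathrm{K}[z_j,\zeta_j]=0.\tag{1.1}$$

The idea is to view $f$ and its unit normal $N$ as maps into Minkowski space. The bivector-valued $1$-form
$$\omega:=N\wedge dN-k\,f\wedge df\tag{1.2}$$
is closed, and bivectors are infinitesimal Möbius transformations. We will see that the period of $\omega$ around the $j$'th end is $-2\pi i\,m_j\mathrm{K}[z_j,\zeta_j]$. These periods sum to zero.

In [12], the identity is instead a corollary of a variational formula for a functional $\mathcal{E}_k$, whose definition is recalled in Section 1.3. We do not need this formula for (1.1), but $\omega$ leads to a short proof of it too. Let $\lambda[a,b]$ be the meromorphic $1$-form on $\hat{\mathbb{C}}$ whose only poles are simple ones at $a$ and $b$, with residues $-1$ and $1$ respectively.

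**Theorem 1.1.2 (Smith)**

*Let $h$ be a Busemann function whose centre $h_\infty$ is not an extremity of the finite-type $k$-surface $f$. Near $f$, the functional $\mathcal{E}_k[\,\cdot\,;h]$ is a smooth function of the extremities, and*
$$D\mathcal{E}_k[f;h]\cdot(\xi_1,\cdots,\xi_n)=4\pi\sum_{j=1}^n m_j\mathrm{Re}\big(\lambda[h_\infty,\zeta_j](z_j)\cdot\xi_j\big).\tag{1.3}$$

**Remark 1.1.1.** Theorems 1.1.1 and 1.1.2 are proven in Sections 3.2 and 4.4. No result of [12] is used. The only facts about $k$-surfaces that we quote are the earlier, qualitative ones of Theorem 1.2.1, from which [12] also starts. We dispense with the Green's operators and the Fréchet algebra of asymptotic series developed there, and with the non-vanishing of the radii of the ends. For Theorem 1.1.1, no deformation of the surface is needed either.

**Remark 1.1.2.** Balancing formulae obtained from fluxes of Killing fields are due, for constant mean curvature, to Korevaar, Kusner, Meeks and Solomon [6], [7]. The closest precedent for our argument is the work [3] of Daniel, who defines the axis of a catenoidal end of a Bryant surface and encodes its flux in a quadratic polynomial. Closed forms such as (1.2) are known in the theory of linear Weingarten surfaces (see [2]). The coordinates of Section 2.2 are those of [12], where the convexity of the decay exponents also plays a role. Section 4 uses Noether's theorem as presented in [1] and Epstein's description [4] of surfaces by horospheres. The latter was combined with the implicit function theorem by Quinn in [9].

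**1.2 - Ends, Steiner geodesics and Steiner points.** Choose $N$ so that the shape operator $A$, defined by $dN=df\circ A$, is positive. Write $\hat f:=(f,N):S\to\mathrm{U}\mathbb{H}^3$. The *Gauss map* $\phi:S\to\hat{\mathbb{C}}$ sends each point to the end-point of the geodesic ray tangent to $N$. It is a local diffeomorphism, and we use it to orient $S$. Part (A) of the following result is from the main theorem of [11], and Part (B) is Theorem 1.2 of [10].

**Theorem 1.2.1 (Smith)**

*(A) If $f:S\to\mathbb{H}^3$ is a finite-type $k$-surface, then $S=\overline{S}\setminus\{p_1,\cdots,p_n\}$ with $\overline{S}$ compact, and $\phi$ extends to a ramified covering $\overline{S}\to\hat{\mathbb{C}}$. Conversely, when $\chi(S)<0$, every ramified covering $\overline{S}\to\hat{\mathbb{C}}$ with no ramification point in $S$ is the Gauss map of a unique finite-type $k$-surface $S\to\mathbb{H}^3$.*

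*(B) Let $z_j:=\phi(p_j)$ and let $m_j$ be the local degree of $\phi$ at $p_j$. There is a geodesic ray ending at $z_j$ such that, near $p_j$, $\hat f$ is a normal graph over the $m_j$-fold cover of the unit normal bundle of this ray. The section defining the graph tends to zero at infinity, as do all its derivatives.*

Note that no rate of decay is asserted.

Write $mS^1:=\mathbb{R}/2\pi m\mathbb{Z}$. A closed, locally strictly convex curve $w$ in $\mathbb{C}$ of winding number $m$ may be parametrised by the angle $x\in mS^1$ of its normal. Its *Steiner curvature centroid* is then
$$\frac{1}{m\pi}\int_{mS^1}\mathrm{Re}\big(w(x)e^{-ix}\big)e^{ix}dx.\tag{1.4}$$
Given an end, and a Busemann function centred at its extremity, let $s(y)$ be the Steiner curvature centroid of the curve in which the end meets the horosphere of level $-y$.

**Theorem & Definition 1.2.2**

*There is a unique unit-speed geodesic $\gamma$ such that, for every $\delta<\sqrt{9-8k}$,*
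$$d(\gamma(y),s(y))=\mathrm{O}(e^{-\delta y})$$
*as $y\to+\infty$. It is called the Steiner geodesic of the end, and $\gamma(-\infty)$ is its Steiner point.*

**Remark 1.2.1.** This is proven in Section 2.4. The exponent obtained in [12] is $\sqrt{4-3k}$, which is smaller. Any exponent greater than $1$ determines $\gamma$, so the two definitions agree.

**1.3 - Strata, generalized volume and renormalized energy.** This section concerns only Theorem 1.1.2. Let $\mathrm{vol}$ be the volume form of $\mathbb{H}^3$. Since $\Delta h=2$, the bounded form $\alpha:=\frac12 i_{\nabla h}\mathrm{vol}$ is a primitive of $\mathrm{vol}$. Let $h_j$ be the Busemann function centred at $z_j$ whose zero set is tangent to that of $h$, and let $S_T$ be the set where $h_j\circ f\geq T$ for all $j$. The *generalized volume* and the *renormalized energy* are
$$\mathrm{Vol}[f]:=\int_Sf^*\alpha,\qquad \hat{\mathrm{E}}[f;h]:=\lim_{T\to-\infty}\Big(\int_{S_T}\mathrm{Tr}(A)\,\mathrm{dArea}+2\pi T\sum_jm_j\Big),$$
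and
$$\mathcal{E}_k[f;h]:=\hat{\mathrm{E}}[f;h]-2(1+k)\mathrm{Vol}[f].$$
We check in Section 4.2 that the limit exists.

Place $h_\infty$ at $\infty$. For each $j$, let $\chi_j$ be a smooth function supported in a small disc about $p_j$ and equal to $1$ near $p_j$. For small $\xi\in\mathbb{C}^n$,
$$\phi_\xi:=\phi+\sum_j\chi_j\xi_j\tag{1.5}$$
is a ramified covering, holomorphic for the complex structure that it pulls back. By Theorem 1.2.1, it is the Gauss map of a finite-type $k$-surface $f_\xi$ with extremities $z_j+\xi_j$. The map $\xi\mapsto f_\xi$ is the local parametrisation of the *stratum* of $f$ by its extremities, and the derivative in (1.3) is taken with respect to $\xi$.

**1.4 - Notation.** We write vectors of $\mathbb{R}^{3,1}=\mathbb{R}\oplus\mathbb{C}\oplus\mathbb{R}$ as $X=(X_-,X_0,X_+)$, with $\langle X,X\rangle=|X_0|^2-X_-X_+$. The upper half-space $\mathbb{C}\times]0,\infty[$ is identified with the hyperboloid by
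$$(w,t)\mapsto t^{-1}(1,w,|w|^2+t^2).\tag{1.6}$$
A null vector $X$ represents the ideal point $X_0/X_-$. In particular, $f+N$ represents $\phi$. Busemann functions decrease towards their centres, so that $-\log t$ is centred at $\infty$. We orient $\mathbb{H}^3$ so that $\hat{\mathbb{C}}$ is its oriented boundary. As $A>0$, the form $i_N\mathrm{vol}$ is then positive on $S$. All isometries will preserve orientation.

**1.5 - Structure.**

**Section 2 :** We estimate the Fourier modes of an end and construct its Steiner geodesic.

**Section 3 :** We compute the periods of $\omega$ and prove Theorem 1.1.1.

**Section 4 :** We identify these periods with the derivative of $\mathcal{E}_k$ and prove Theorem 1.1.2.

## 2 - The asymptotic geometry of an end.

**2.1 - Overview.** Fix an end of winding number $m$, and place its extremity at $\infty$. We describe it by a single function $u$, the rescaled support function of its horizontal slices. The Steiner curvature centroid is a Fourier coefficient of $u$. Our task is to show that non-linear terms contribute only $\mathrm{o}(e^{-y})$ to this coefficient.

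Given a smooth function $G$, we write $G[u]:=G(u,Du,D^2u)$. We say that $G$ has *degree at least $r$* when its derivatives of order less than $r$ vanish at the origin. The symbol $\mathrm{O}_r$ stands for $G[u]$, for some such $G$.

**2.2 - The equation of an end.**

**Lemma 2.2.1**

*The end is parametrised over a half-cylinder $\Sigma:=mS^1\times[y_0,\infty[$ by*
$$\begin{aligned}f&=\big(e^{-y},\ e^{ix}U,\ e^y(1+|U|^2)\big),\\ N&=\sin(\theta)f+\cos(\theta)\big(0,\ e^{ix},\ -2e^yu_y\big),\end{aligned}\tag{2.1}$$
*where $U=u+iu_x$, $\theta=\arctan(u+u_y)$, and $u:\Sigma\to\mathbb{R}$ tends to zero with all its derivatives as $y\to\infty$. Furthermore, for some $Q$ of degree at least $3$,*
$$Lu:=u_{yy}+ku_{xx}-(1-k)u=Q[u].\tag{2.2}$$

**Proof:** Give the coordinates $(x,y,U,\theta)$ to the unit vector based at $(w,t)=(e^{y+ix}U,e^y)$ with euclidean direction $(e^{ix}\cos\theta,-\sin\theta)$, where $|\theta|<\pi/2$. The unit normal bundle of the vertical axis is $\{U=\theta=0\}$. Rotations and dilations about this axis act by translations of $(x,y)$.

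If the ray of Theorem 1.2.1(B) lies on this axis, the end therefore differs from $(x,y)\mapsto(x,y,0,0)$ by a term which tends to zero with all its derivatives. Far enough out, we may then take the coordinates $(x,y)$ as parameters, and $U$ and $\theta$ tend to zero with all their derivatives. This remains true for any position of the ray, since horizontal translation by $\zeta$ only adds $\zeta e^{-y-ix}$ to $U$.

The vector $N$ is normal to $f$ when $\mathrm{Re}(e^{-ix}dw)=\tan(\theta)dt$. With $u:=\mathrm{Re}(U)$, this says that $\mathrm{Im}(U)=u_x$ and $\tan\theta=u+u_y$. Formula (2.1) now follows from (1.6) and its derivative.

Since $dN=df\circ A$, we have $dN_-\wedge dN_0=k\,df_-\wedge df_0$. Setting $V:=\sin\theta$ and $W:=\cos\theta+U\sin\theta$, so that $N_-=e^{-y}V$ and $N_0=e^{ix}W$, this reads
$$V_xW_y+(V-V_y)(iW+W_x)=ik(u+u_{xx}).$$
As $V=u+u_y+\mathrm{O}_3$ and $W=1+\mathrm{O}_2$, the left-hand side is $i(u-u_{yy})+\mathrm{O}_3$. Taking imaginary parts gives (2.2). $\square$

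**2.3 - Decay of Fourier modes.** Let $\mathcal{B}$ be the algebra of smooth real functions on $\Sigma$ which tend to zero with all their derivatives. For $a\in\mathcal{B}$, define
$$\mathrm{ord}(a):=\sup\{\delta\ |\ a=\mathrm{O}(e^{-\delta y})\}\in[0,\infty].$$
Clearly $\mathrm{ord}(aa')\geq\mathrm{ord}(a)+\mathrm{ord}(a')$. For all $l$ and all $0<\epsilon<1$, there are $l'$ and $C$ such that the interpolation inequality
$$\|a\|_{C^l}\leq C\|a\|_{L^2}^{1-\epsilon}\|a\|_{C^{l'}}^{\epsilon}$$
holds on every band $mS^1\times[y,y+1]$ (see [8]). Thus differentiation does not lower the order, and the order may be computed from the $L^2$ norms of the functions $a(\cdot,y)$.

For $\nu\in\{0,1/m,2/m,\cdots\}$, let $P_\nu a$ be obtained from $a$ by deleting the Fourier modes $e^{i\nu'x}$ with $|\nu'|<\nu$. There are finitely many of these, so $P_\nu$ preserves $\mathcal{B}$ and does not lower the order. It also commutes with differentiation. Finally, let
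$$\mu_r(\nu):=\sqrt{r^2(1-k)+k\nu^2}.$$
This is increasing in $r$ and $\nu$, and the triangle inequality in $\mathbb{R}^2$ gives
$$\mu_1(\nu_1)+\cdots+\mu_1(\nu_r)\geq\mu_r(\nu_1+\cdots+\nu_r).\tag{2.3}$$

**Lemma 2.3.1**

*If $a\in\mathcal{B}$ and $a=P_\nu a$, then $\mathrm{ord}(a)\geq\min(\mu_1(\nu),\mathrm{ord}(La))$.*

**Proof:** Let $\|\cdot\|$ be the $L^2$ norm in $x$, let $R(y):=\|a\|$, and let $\mu:=\mu_1(\nu)$. Wherever $R>0$, we have $|R'|\leq\|a_y\|$, and so
$$RR''\geq\int aa_{yy}\,dx=k\|a_x\|^2+(1-k)R^2+\int aLa\,dx\geq\mu^2R^2-R\|La\|.$$
Given $0<\delta<\min(\mu,\mathrm{ord}(La))$, choose $C>0$ such that $R(y_0)\leq Ce^{-\delta y_0}$ and $\|La\|\leq C(\mu^2-\delta^2)e^{-\delta y}$. The function $q:=R-Ce^{-\delta y}$ satisfies $q''\geq\mu^2q$ wherever it is positive, so it has no positive maximum. Since it tends to zero, $q\leq0$. $\square$

**Lemma 2.3.2**

*If $G$ has degree at least $r\geq1$, then $\mathrm{ord}(P_\nu G[u])\geq\mu_r(\nu)$ for all $\nu$.*

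**Proof:** We use induction on $\nu$. The term $Q[u]$ is a linear combination of $u$ and its first and second derivatives, with coefficients tending to zero. Thus $L'u=0$ for a linear operator $L'$ whose coefficients tend to those of $L$. Let $0<\delta<\mu_1(0)$. For large $y$, $L'$ is elliptic, its zeroth order coefficient is negative, and $L'e^{-\delta y}<0$. As $u$ tends to zero, the maximum principle gives $|u|\leq Ce^{-\delta y}$. Hence $\mathrm{ord}(G[u])\geq r\mu_1(0)=\mu_r(0)$, which is the case $\nu=0$.

Now let $\nu>0$ and $d:=\mathrm{ord}(P_\nu u)$. We claim that
$$\mathrm{ord}(P_\nu G[u])\geq\min\big(\mu_r(\nu),\ d+(r-1)\mu_1(0)\big).\tag{2.4}$$
By the case $\nu=0$, the remainder in the Taylor expansion of $G$ can be given arbitrarily high order. As the right-hand side of (2.4) increases with $r$, it suffices to treat a monomial of degree $r$. Write
$$u=P_\nu u+\sum_{0\leq\nu'<\nu}u_{\nu'},$$
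where $u_{\nu'}$ consists of the modes of frequency $\pm\nu'$. Every summand has order at least $\mu_1(0)$, and $\mathrm{ord}(u_{\nu'})\geq\mu_1(\nu')$ by the induction hypothesis.

Expand the monomial accordingly. A term involving $P_\nu u$ has order at least $d+(r-1)\mu_1(0)$. Any other term is a product of derivatives of some $u_{\nu_1},\cdots,u_{\nu_r}$. It is annihilated by $P_\nu$ unless $\nu_1+\cdots+\nu_r\geq\nu$, and in that case it has order at least $\mu_r(\nu)$, by (2.3). This proves (2.4).

Since $LP_\nu u=P_\nu Q[u]$, Lemma 2.3.1 and (2.4) give
$$d\geq\min\big(\mu_1(\nu),\ d+2\mu_1(0)\big),$$
which forces $d\geq\mu_1(\nu)$. By (2.3), the minimum in (2.4) is therefore $\mu_r(\nu)$. $\square$

**2.4 - The Steiner geodesic.**

**Proof of Theorem 1.2.2:** We may take the Busemann function to be $-\log t$. The slice at height $e^y$ is the curve $w=e^{y+ix}U$. Its velocity $ie^{y+ix}(u+u_{xx})$ is non-zero, as $f$ is an immersion, and is orthogonal to $e^{ix}$. By (1.4), $s(y)=(e^yc(y),e^y)$, where
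$$c(y):=\frac1{m\pi}\int_{mS^1}ue^{ix}dx.$$
Let $1<\delta<\mu_3(1)=\sqrt{9-8k}$. By (2.2) and Lemma 2.3.2,
$$c''-c=\frac1{m\pi}\int_{mS^1}(P_1Q[u])e^{ix}dx=\mathrm{O}(e^{-\delta y}).$$
Integrating $(e^{-y}(c'+c))'=e^{-y}(c''-c)$ from infinity gives $c'+c=\mathrm{O}(e^{-\delta y})$. Integrating $(e^yc)'=e^y(c'+c)$ then gives
$$c=\zeta e^{-y}+\mathrm{O}(e^{-\delta y})$$
for some $\zeta\in\mathbb{C}$. The geodesic $\gamma(y):=(\zeta,e^y)$ thus has the required property. It is unique because the distance between distinct unit-speed geodesics is never $\mathrm{o}(e^{-y})$. $\square$

**Lemma 2.4.1**

*If the Steiner point is $0$, then, for every smooth, complex-valued function $G$,*
$$\int_{mS^1}G[u]e^{\pm ix}dx=\mathrm{o}(e^{-y}).$$

**Proof:** The constant term of $G$ contributes nothing. The linear term contributes a combination of $c$, $c'$, $c''$ and their conjugates. These are $\mathrm{o}(e^{-y})$ by the three estimates just obtained, since $\zeta=0$. The rest of $G$ has degree at least $2$, and we apply Lemma 2.3.2 to its real and imaginary parts, noting that $\mu_2(1)=\sqrt{4-3k}>1$. $\square$

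## 3 - Flux.

**3.1 - Overview.** We identify $\Lambda^2\mathbb{R}^{3,1}$ with $\mathfrak{so}(3,1)$ by
$$(X\wedge Y)Z:=\langle X,Z\rangle Y-\langle Y,Z\rangle X.$$
Each bivector thus determines a holomorphic vector field on $\hat{\mathbb{C}}$, in a real-linear and Möbius-equivariant manner. For example, with $\epsilon_1:=(0,1,0)$ and $\epsilon_2:=(0,i,0)$, the bivector $\epsilon_1\wedge\epsilon_2$ acts by $X\mapsto(0,iX_0,0)$. Its vector field is
$$iz\partial_z=-i\mathrm{K}[\infty,0].\tag{3.1}$$

The form $\omega$ of (1.2) is closed, since
$$d\omega(X,Y)=2\,dN(X)\wedge dN(Y)-2k\,df(X)\wedge df(Y)=2(\det A-k)\,df(X)\wedge df(Y).$$
The *flux* of an end is the integral of $\omega$ over any of the circles $mS^1\times\{y\}$, in the direction of increasing $x$.

**3.2 - The balancing formula.**

**Lemma 3.2.1**

*An end with winding number $m$, extremity $\infty$ and Steiner point $0$ has flux $2\pi m\,\epsilon_1\wedge\epsilon_2$.*

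**Proof:** Use the linear coordinates $X_-,X_0,\overline{X}_0,X_+$. By (2.1), the corresponding components of $f$, $N$, $f_x$ and $N_x$ have the respective forms $e^{-y}G[u]$, $e^{ix}G[u]$, $e^{-ix}G[u]$ and $e^yG[u]$, for fixed smooth functions $G$. Each component of $\omega(\partial_x)$ therefore has the form $G[u]$ or $e^{\pm y}e^{\pm ix}G[u]$.

Integrate over $mS^1$ and let $y\to\infty$. A component of the first kind gives $2\pi mG(0)$, and one of the second kind gives $0$, by Lemma 2.4.1. The flux is thus the same as if $u$ were zero. In that case $f_x=0$ and $N=(0,e^{ix},0)$, so that $\omega(\partial_x)=N\wedge N_x=\epsilon_1\wedge\epsilon_2$. $\square$

**Proof of Theorem 1.1.1:** By Lemma 3.2.1, (3.1) and equivariance, the vector field of the flux of the $j$'th end is $-2\pi i\,m_j\mathrm{K}[z_j,\zeta_j]$. By (2.1), $\phi=e^{y+ix}(1+\mathrm{O}_1)$ in the coordinates of each end, so $dy\wedge dx$ is positive there. The circles defining the fluxes therefore make up the oriented boundary of a compact part of $S$. As $\omega$ is closed, the fluxes sum to zero. $\square$

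## 4 - The Schläfli formula.

**4.1 - Overview.** Both sides of (1.3) are Möbius-invariant, so we take $h=-\log t$. Then $\lambda[\infty,\zeta]=dz/(z-\zeta)$, understood as $0$ when $\zeta=\infty$. For $a\in\mathbb{C}$, let $\mathrm{T}_a\in\mathrm{SO}(3,1)$ be the translation $(w,t)\mapsto(w+a,t)$. With $\ell:=(0,0,-2)$, the generator of the group $(\mathrm{T}_{sa})_{s\in\mathbb{R}}$ is
$$\beta_a:=\ell\wedge(0,a,0).$$
We first show that translating an end changes $\mathcal{E}_k$ at a rate given by a component of its flux. We then show that, along a stratum, each end moves by a translation, up to an error which vanishes at infinity.

**4.2 - Flux as a Noether current.** Let $f$ and $N$ also denote the two projections of $\mathrm{U}\mathbb{H}^3$ to $\mathbb{R}^{3,1}$. Identify $\Lambda^4\mathbb{R}^{3,1}$ with $\mathbb{R}$ so that $\mathrm{vol}(X,Y,Z)=f\wedge X\wedge Y\wedge Z$. Define $2$-forms on $\mathrm{U}\mathbb{H}^3$ by
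$$\begin{aligned}\Theta(X,Y)&:=f\wedge N\wedge\big(df(X)\wedge dN(Y)+dN(X)\wedge df(Y)\big),\\ \Omega&:=\Theta-2(1+k)\alpha.\end{aligned}$$
Both are bounded for any invariant riemannian metric, and $\hat f^*\Theta=\mathrm{Tr}(A)\mathrm{dArea}$.

On the $j$'th end, we choose the coordinates of Lemma 2.2.1 so that $y=-h_j\circ f$. By invariance and (2.1), $\hat f^*\Theta=(1+\mathrm{O}_1)dy\wedge dx$ there. The error decays exponentially, so the limit defining $\hat{\mathrm{E}}$ exists, and
$$\mathcal{E}_k[f;h]=\lim_{T\to-\infty}\Big(\int_{S_T}\hat f^*\Omega+2\pi T\sum_jm_j\Big).\tag{4.1}$$

**Lemma 4.2.1**

*(1) For every vector field $X$ along $\hat f$, the form $i_Xd\Omega$ vanishes on $S$.*

*(2) Over any circle $C$ defining the flux of the $j$'th end,*
$$\int_Ci_{\beta_a}\Omega=4\pi m_j\mathrm{Re}\Big(\frac{a}{z_j-\zeta_j}\Big).$$

**Proof:** (1) Locally on $\mathrm{U}\mathbb{H}^3$, complete $N$ to a positive orthonormal frame $(N,E_1,E_2)$, with $\langle dE_1,E_2\rangle=0$ at a given point. Let $\eta:=\langle df,N\rangle$, $\sigma_l:=\langle df,E_l\rangle$ and $\tau_l:=\langle dN,E_l\rangle$. At that point $dE_l=\sigma_lf-\tau_lN$, so that $d\sigma_l=\eta\wedge\tau_l$ and $d\tau_l=\eta\wedge\sigma_l$. Since $\Theta=\sigma_1\wedge\tau_2+\tau_1\wedge\sigma_2$ and $d\alpha=\eta\wedge\sigma_1\wedge\sigma_2$,
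$$d\Omega=2\eta\wedge(\tau_1\wedge\tau_2-k\,\sigma_1\wedge\sigma_2).$$
Both factors vanish on $S$, and (1) follows.

(2) At a point of $S$, write $\beta:=\beta_a$ as $f\wedge Y+N\wedge Z$ plus multiples of $f\wedge N$ and $E_1\wedge E_2$, with $Y$ and $Z$ tangent to the surface. The tangential parts of $\beta f$ and $\beta N$ are $-Y$ and $Z$. Hence, on $S$,
$$i_\beta\Theta=f\wedge N\wedge(-Y\wedge dN+Z\wedge df)=\beta\wedge(N\wedge dN+f\wedge df).$$
Since $e^h=\langle\ell,f\rangle$, we have $\nabla h=e^{-h}\ell+f$, and so
$$2i_\beta\alpha=e^{-h}f\wedge\ell\wedge\beta f\wedge df=\beta\wedge f\wedge df.$$
It follows that $i_\beta\Omega=\beta\wedge\omega$ on $S$.

Let $\gamma$ be the Steiner geodesic. In the position of Lemma 3.2.1, the frame $(-\gamma',\epsilon_1,\epsilon_2)$ is positive, so that $\beta'\wedge\epsilon_1\wedge\epsilon_2=\langle\beta'\gamma,\gamma'\rangle$ for every bivector $\beta'$. By invariance, the integral in (2) is therefore $2\pi m_j\langle\beta\gamma,\gamma'\rangle$, at any point of $\gamma$. This vanishes if $\zeta_j=\infty$. Otherwise, evaluate it at the top of the semicircle $\gamma$. There the height is $|z_j-\zeta_j|/2$ and the direction is that of $z_j-\zeta_j$, so $\langle\beta\gamma,\gamma'\rangle=2\mathrm{Re}(a/(z_j-\zeta_j))$. $\square$

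**4.3 - Moving the extremities.** Let $\psi$ be a map from $S$ to the future light cone such that $g:=\langle d\psi,d\psi\rangle$ is a riemannian metric. Let $\psi^*$ be the null normal of $\psi$ with $\langle\psi,\psi^*\rangle=-2$, and define the symmetric operator $B[\psi]$ by $d\psi^*=d\psi\circ B[\psi]$. For any function $v$, with derivatives taken with respect to $g$,
$$\begin{aligned}(e^v\psi)^*&=e^{-v}\big(\psi^*+2d\psi(\nabla v)+|\nabla v|^2\psi\big),\\ B[e^v\psi]&=e^{-2v}\big(B[\psi]+2\,\mathrm{Hess}(v)-2\nabla v\otimes dv+|\nabla v|^2\big).\end{aligned}\tag{4.2}$$
Indeed, the first expression has the properties which define $(e^v\psi)^*$. Its product with $\mathrm{Hess}(e^v\psi)$ is $-e^{2v}g(B[e^v\psi]\cdot,\cdot)$. Expanding this product gives the second formula, because $\mathrm{Hess}(\psi)$ is normal and its products with $\psi$ and $\psi^*$ are $-g$ and $-g(B[\psi]\cdot,\cdot)$.

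From now on, let $\psi:=f+N$. Then $\psi^*=f-N$, and $B:=B[\psi]=(1+A)^{-1}(1-A)$ has its eigenvalues in $]-1,1[$. Let $b:=(1+k)/(1-k)>1$. Since $b-B=(b+1)(1+A)^{-1}(k+A)$ and $\det(k+A)=k\det(1+A)$,
$$b-B>0\quad\text{and}\quad\det(b-B)=b^2-1.\tag{4.3}$$
By (2.1), on each end, $g=dx^2+dy^2+\mathrm{O}_1$ and the entries of $B$ are smooth functions of $(u,Du,D^2u)$. Thus $g$ has bounded geometry, and $B$ is bounded with all its derivatives. Hölder spaces will be those of $g$. Extend $y$ from the ends to a smooth function on $S$, and let $\rho:=e^{-\delta y}$, where $\delta>0$ is small.

For small $\xi\in\mathbb{C}^n$, define
$$\psi_\xi(p):=\mathrm{T}_{\sum_j\chi_j(p)\xi_j}\,\psi(p).$$
This represents the map $\phi_\xi$ of (1.5), so that $f_\xi+N_\xi=e^{v_\xi}\psi_\xi$ for some function $v_\xi$.

**Lemma 4.3.1**

*Near $0$, $\xi\mapsto v_\xi$ is a smooth map into $\rho\,C^{3,1/2}(S)$.*

**Proof:** We solve (4.3) by the implicit function theorem, and then identify the solution with $v_\xi$. Outside a fixed compact set, $\psi_\xi$ has the same $g$ and $B$ as $\psi$. By (4.2),
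$$\mathcal{F}(\xi,v):=\det(b-B[e^v\psi_\xi])-(b^2-1)$$
is a polynomial in $e^{-2v}-1$, $\nabla v$ and $\mathrm{Hess}(v)$ whose constant term is supported in that set. It thus maps a neighbourhood of $0$ in $\mathbb{C}^n\times\rho\,C^{3,1/2}$ smoothly into $\rho\,C^{1,1/2}$. Its derivative in $v$ at the origin is $-2(b^2-1)J$, where
$$Jv:=\mathrm{Tr}\big((b-B)^{-1}\mathrm{Hess}(v)\big)-qv,\qquad q:=b\,\mathrm{Tr}\big((b-B)^{-1}\big)-2\geq\frac{2b}{\sqrt{b^2-1}}-2>0.$$

The operator $J$ is uniformly elliptic and, for small $\delta$, satisfies $J\rho\leq-\epsilon\rho$ for some $\epsilon>0$. The maximum principle gives $\sup|v/\rho|\leq\epsilon^{-1}\sup|Jv/\rho|$ whenever $v$ tends to zero at infinity, or is defined on $S_T$ and vanishes on $\partial S_T$. Hence $J:\rho\,C^{3,1/2}\to\rho\,C^{1,1/2}$ is injective. It is also surjective: we solve the Dirichlet problem on $S_T$ and let $T\to-\infty$, using this bound and the interior Schauder estimates (Chapter 6 of [5]). The implicit function theorem now yields a smooth map $\xi\mapsto\tilde v_\xi\in\rho\,C^{3,1/2}$ such that $e^{\tilde v_\xi}\psi_\xi$ satisfies (4.3).

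Near $p_j$, the maps $e^{v_\xi}\psi_\xi$ and $\psi_\xi$ are both of the form $f+N$ for an end with extremity $z_j+\xi_j$. When this point is sent to $\infty$, (2.1) shows that the modulus of the complex component of each tends to $1$. Hence $v_\xi$ tends to zero at infinity, and so does $v:=v_\xi-\tilde v_\xi$.

Let $B_1:=B[e^{v_\xi}\psi_\xi]$ and $B_2:=B[e^{\tilde v_\xi}\psi_\xi]$, both of which satisfy (4.3). At a positive maximum of $v$, (4.2) gives $B_1\leq\tau B_2$, where $\tau:=e^{-2v}<1$. That is, $b-B_1\geq\tau(b-B_2)+(1-\tau)b$. As $\sqrt{\det}$ is increasing and concave on positive $2\times2$ matrices,
$$\sqrt{b^2-1}\geq\tau\sqrt{b^2-1}+(1-\tau)b,$$
which is false. Thus $v\leq0$ and, by symmetry, $v=0$. $\square$

**4.4 - The first variation.**

**Proof of Theorem 1.1.2:** With $S_T$ the truncation of the fixed surface $f$, let
$$\mathcal{E}_T(\xi):=\int_{S_T}\hat f_\xi^*\Omega+2\pi T\sum_jm_j.$$
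By (4.2) and Lemma 4.3.1, $\hat f_\xi(p)$ is of class $C^2$ in $(\xi,p)$.

Near $p_j$, write $\hat f_\xi=\mathrm{T}_{\xi_j}\circ F_\xi$. The two components of $F_\xi$ are $\frac12(e^{v_\xi}\psi\pm(e^{v_\xi}\psi)^*)$. By (4.2), their coordinates in the frame $(f,N,E_1,E_2)$ are smooth functions of $v_\xi$ and of the tangent vector $d\psi(\nabla v_\xi)$, whose length is $|\nabla v_\xi|$. For an invariant metric on $\mathrm{U}\mathbb{H}^3$, it follows that, uniformly for small $\xi$,
$$d(F_\xi,\hat f)=\mathrm{O}(\rho)\quad\text{and}\quad|\partial_\xi F_\xi|=\mathrm{O}(\rho).\tag{4.4}$$
In addition, $d\hat f_\xi$ is uniformly bounded with respect to $g$. Indeed, the shape operator of $f_\xi$ is positive, so that $|df_\xi|^2+|dN_\xi|^2\leq e^{2v_\xi}g$ on the ends.

The normalised Busemann function centred at $z_j+\xi_j$ is $h_j\circ\mathrm{T}_{\xi_j}^{-1}$. By (4.4), its composition with $f_\xi$ is $-y+\mathrm{O}(\rho)$ on the $j$'th end. The truncation of $f_\xi$ at level $T$ thus differs from $S_T$ by a set whose $g$-area tends to zero. As $\Omega$ is bounded, (4.1) shows that $\mathcal{E}_T(\xi)\to\mathcal{E}_k[f_\xi;h]$ as $T\to-\infty$.

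Let $X$ be the derivative of $\hat f_\xi$ in a direction $(a_1,\cdots,a_n)\in\mathbb{C}^n$. By (4.4), $X=\beta_{a_j}+\mathrm{O}(\rho)$ on the $j$'th end. The $g$-length of $\partial S_T$ is bounded. Cartan's formula and Lemma 4.2.1, applied to $f_\xi$, therefore give
$$\begin{aligned}D\mathcal{E}_T(\xi)\cdot(a_1,\cdots,a_n)&=\int_{S_T}i_Xd\Omega+\int_{\partial S_T}i_X\Omega\\&=4\pi\sum_jm_j\mathrm{Re}\Big(\frac{a_j}{z_j+\xi_j-\zeta_j[f_\xi]}\Big)+\mathrm{O}(e^{\delta T}),\end{aligned}$$
uniformly in $\xi$. Since the derivatives converge uniformly, $\mathcal{E}_k[f_\xi;h]$ is differentiable, and its derivative is the first term of the last line. At $\xi=0$, this is (1.3). Finally, this term is the sum of the integrals of the forms $\hat f_\xi^*i_{\beta_{a_j}}\Omega$ over fixed circles, so it is smooth in $\xi$, by Lemma 4.3.1. $\square$

## A - Bibliography.

[1] Bryant R. L., Griffiths P. A., Grossman D. A., *Exterior differential systems and Euler-Lagrange partial differential equations*, University of Chicago Press, (2003), arXiv:math/0207039

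[2] Burstall F. E., Hertrich-Jeromin U., Pember M., Rossman W., Polynomial conserved quantities of Lie applicable surfaces, *Manuscripta Math.*, **158**, (2019), arXiv:1707.01713

[3] Daniel B., Flux for Bryant surfaces and applications to embedded ends of finite total curvature, *Illinois J. Math.*, **47**, (2003), arXiv:math/0303307

[4] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, (1984)

[5] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Classics in Mathematics, Springer, (2001)

[6] Korevaar N., Kusner R., Meeks W. H., Solomon B., Constant mean curvature surfaces in hyperbolic space, *Amer. J. Math.*, **114**, (1992), 1–43

[7] Korevaar N., Kusner R., Solomon B., The structure of complete embedded surfaces with constant mean curvature, *J. Diff. Geom.*, **30**, (1989), 465–503

[8] Nirenberg L., On elliptic partial differential equations, *Ann. Scuola Norm. Sup. Pisa*, **13**, (1959), 115–162

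[9] Quinn K., Asymptotically Poincaré surfaces in quasi-Fuchsian manifolds, *Proc. Amer. Math. Soc.*, **148**, (2020), arXiv:1811.08828

[10] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France*, **134**, no. 4, (2006), 509–557, arXiv:math/0506233

[11] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, in *Minimal surfaces: integrable systems and visualisation*, Springer, (2021), arXiv:1404.5006

[12] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, *J. Eur. Math. Soc.*, **26**, (2024), 407–467, arXiv:1908.04834
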